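\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
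\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\up}{\operatorname{Up}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Nuclearity and exactness for continuous product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L05, 46L06, 46L08, 46L55}
\thanks{{\it Key words and phrases:} Product systems, spectral C*-algebras, CCR flows, nuclearity, exactness.}

\begin{abstract}
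We determine the cones $P\subseteq\bR^d$ over which nuclearity and exactness pass from the coefficients of a continuous product system to its spectral C*-algebra.
For arbitrary product systems this happens exactly when $P$ is a half-line.
In particular, Arveson's theorem that spectral C*-algebras are nuclear fails over every cone of dimension at least two.
It fails generically: for a dense $G_\delta$ set of CCR flows, no non-zero quotient of the spectral C*-algebra is exact.
For proper product systems with unital coefficients, the two properties pass exactly when $P$ is finitely aligned up to an arbitrarily small translation.
All polyhedral and all symmetric cones have this property, while some four-dimensional cones do not.
We also show that CCR flows with commuting range projections have nuclear spectral C*-algebras over every cone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

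Product systems began as continuous objects.
Arveson \cite{Arv89} introduced them over $\bR_+$ in order to classify $E_0$-semigroups.
He attached to each of them a \emph{spectral C*-algebra}, generated by integrated creation operators, and proved that it is always nuclear \cite{Arv90}.
The theory has since grown in two directions.
Hirshberg \cite{Hir04} and Skeide \cite{Ske03} allowed the fibres to be C*-correspondences, while Arjunan, Murugan, Srinivasan and Sundar \cite{ASS20,AS20,MS18} replaced the half-line by a cone.
Already the trivial product system over a cone produces a substantial object, namely the Wiener--Hopf algebra studied by Muhly--Renault \cite{MR82}.

In this paper a \emph{cone} is a closed convex cone $P\subseteq\bR^d$, $d\geq1$, with $P-P=\bR^d$ and $P\cap(-P)=\{0\}$.
A continuous product system $X$ over $P$ is a bundle of C*-correspondences $X_x$ over a coefficient algebra $A=X_0$, with a continuous multiplication that identifies $X_x\otimes_AX_y$ with $X_{x+y}$.
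Each $\xi\in X$ defines a creation operator $\la(\xi)$ on the module of square-integrable sections, and the spectral C*-algebra is
\[
\S(X):=\ca\Big(\int_P\la(f(x))\,dx \;\Big|\; f\text{ a compactly supported continuous section}\Big).
\]
The following is the continuous form of the leading question of Kakariadis--Paraskevas \cite[Question 1]{KP26}.

\begin{question}\label{Qn:main}
Over which cones are nuclearity and exactness of $\S(X)$ decided by the coefficient algebra $A$?
\end{question}

\subsection{Earlier work and the passage to cores}

For discrete semigroups the known positive answers rest on an analysis of the fixed point algebra of the gauge action.
This was carried out by Katsura \cite{Kat04} for $\bZ_+$.
Under Fowler's compact alignment \cite{Fow02} it was extended to $\bZ_+^d$ in \cite{Kak20} and to right LCM semigroups in \cite{KKLL23}.
In \cite{KP26} the fixed point algebra is assembled from its cores by gluing theorems.
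This gives exactness over finitely aligned semigroups and nuclearity over strongly finitely aligned ones, and an example over $\bZ_+^2$ shows that compact alignment is needed.
Hossain--Sundar \cite{HS25,HS26} treat proper product systems over discrete semigroups by groupoid methods, under a directedness hypothesis on the Wiener--Hopf compactification.

Two things change in the continuous setting.
The gauge group is not compact, so $\S(X)$ comes with no cores.
Moreover, an intersection $(x+P)\cap(y+P)$ may have a continuum of minimal elements, as it does for the light cone in $\bR^3$, so finite alignment is not available.
We deal with the first point by finding the cores in the multiplier algebra of $\S(X)$.
We then show that nuclearity and exactness descend from any subalgebra of multipliers that is dense in the bidual.
The freedom in choosing this subalgebra deals with the second point.

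\subsection{Main results}

Our first theorem answers Question~\ref{Qn:main} for the class of all product systems.

\begin{thmintro}[Corollary~\ref{C:dim}]\label{T:A}
Let $P\subseteq\bR^d$ be a cone.
The following are equivalent:
\begin{enumerate}
\item $d=1$.
\item For every continuous product system $X$ over $P$, the algebra $\S(X)$ is nuclear if and only if $A$ is nuclear.
\item For every continuous product system $X$ over $P$, the algebra $\S(X)$ is exact if and only if $A$ is exact.
\item The spectral C*-algebra of every CCR flow over $P$ is exact.
\end{enumerate}
\end{thmintro}

The CCR flows are the basic examples of the theory.
Their product systems $E^V$ have scalar coefficients and arise by second quantisation from pure isometric representations $V$ of $P$.
Among them the failure of Arveson's theorem is typical, and it cannot be repaired by imposing further relations.

\begin{thmintro}[Theorem~\ref{T:generic}]\label{T:B}
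Let $P\subseteq\bR^d$ be a cone with $d\geq2$.
For a dense $G_\delta$ set of pure isometric representations $V$, the algebra $\S(E^V)$ has a largest proper ideal, and every separable C*-algebra is a quotient of a C*-subalgebra of the resulting simple quotient.
In particular, no non-zero quotient of $\S(E^V)$ is exact.
\end{thmintro}

The source of non-exactness is a pair of commuting isometries in the model of Berger--Coburn--Lebow \cite{BCL78}.
That such pairs can generate non-nuclear C*-algebras goes back to Murphy \cite{Mur96}.

We next answer Question~\ref{Qn:main} for \emph{proper} product systems, in which $A$ acts by compact operators on every fibre.
These include the product systems of semigroups of unital endomorphisms.
Call $P$ \emph{approximately finitely aligned} if, for all $z_1,z_2\in\bR^d$ and every interior point $a$ of $P$, there is a finite set $S\subseteq(z_1+P)\cap(z_2+P)$ with
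\[
a+\big((z_1+P)\cap(z_2+P)\big)\subseteq S+P.
\]
With $a=0$ this would be finite alignment.

\begin{thmintro}[Theorem~\ref{T:proper} and Theorem~\ref{T:converse}]\label{T:C}
Let $P$ be a cone.
The following are equivalent:
\begin{enumerate}
\item $P$ is approximately finitely aligned.
\item For every proper continuous product system $X$ over $P$ with $A$ unital, the algebra $\S(X)$ is nuclear if and only if $A$ is nuclear.
\item For every proper continuous product system $X$ over $P$ with $A$ unital, the algebra $\S(X)$ is exact if and only if $A$ is exact.
\item For every proper continuous product system $X$ over $P$ with $A$ unital and of type I, the algebra $\S(X)$ is exact.
\end{enumerate}
\end{thmintro}

Polyhedral cones, light cones and cones of positive matrices satisfy these conditions, and in each dimension $d\geq4$ there is a cone that does not; see Examples~\ref{E:good} and~\ref{E:bad}.
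No analogue of the disjointness in strong finite alignment is required for nuclearity.

Finally, Arveson's theorem does survive for the CCR flows that come from translations on $L^2(Y)$, where $Y\subsetneq\bR^d$ is closed and $Y+P\subseteq Y$.
These are the examples studied in \cite{ASS20,AS20}, and they are covered by the following result.

\begin{thmintro}[Theorem~\ref{T:commuting}]\label{T:D}
Let $V$ be a pure isometric representation of a cone $P$ whose range projections $V_xV_x^*$ commute.
Then $\S(E^V)$ is nuclear.
\end{thmintro}

\subsection{Scope of the results}

Theorems~\ref{T:A} and~\ref{T:C} classify cones.
When $d\geq2$ we do not obtain a necessary and sufficient condition for an individual product system, even among CCR flows.
We also do not treat non-unital coefficients in Theorem~\ref{T:C}.

\subsection{Contents}

Section~\ref{S:perm} contains the permanence results for abstract C*-algebras.
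In Section~\ref{S:cps} we apply them to spectral C*-algebras and settle the half-line.
Section~\ref{S:afa} concerns proper product systems and proves Theorem~\ref{T:C}.
In Section~\ref{S:ccr} we study CCR flows and prove Theorem~\ref{T:D}.
The proofs of Theorems~\ref{T:A} and~\ref{T:B} are completed in Section~\ref{S:beyond}.

\section{Permanence of nuclearity and exactness}\label{S:perm}

\subsection{Notation}

We write $\odot$ for the algebraic tensor product, $\otimes$ for the minimal one, and $[\,\cdot\,]$ for the closed linear span.
The multiplier algebra $\M(\A)$ is regarded as a subalgebra of $\A^{**}$.
Inner products are linear in the second variable.

We use the standard permanence properties of nuclearity and exactness, for which see \cite{BO08}.
In particular, a C*-algebra is nuclear (resp.\ exact) if each of its finite subsets can be approximated from a nuclear (resp.\ exact) C*-subalgebra.
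We also use the following facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:inj} $\D$ is nuclear if and only if $\D^{**}$ is injective \cite[Section 9.3]{BO08}.
\item\label{F:C} If $\D$ is exact, then the canonical map $\D^{**}\odot\C^{**}\to(\D\otimes\C)^{**}$ is continuous for the minimal norm, for every C*-algebra $\C$ \cite[Theorem 9.3.1]{BO08}.
\item\label{F:fix} If a compact abelian group acts continuously on $\D$ with nuclear (resp.\ exact) fixed point algebra, then $\D$ is nuclear (resp.\ exact) \cite[Theorem 20.7 and Propositions 25.10, 25.12]{Exe17}.
\item\label{F:glue} A C*-algebra that is the sum of an exact ideal and an exact C*-subalgebra is exact \cite[Theorem 2.6]{KP26}.
\item\label{F:free} $\ca(\bF_2)$ is not exact \cite{Was76}, and it has a separating sequence of finite-dimensional representations \cite{Cho80}.
\end{enumerate}

\subsection{Dense algebras of multipliers}

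The exact case of the next result is in the spirit of Ozawa's work on weakly exact von Neumann algebras \cite{Oza07}.

\begin{theorem}\label{T:transfer}
Let $\A$ be a C*-algebra and let $\D\subseteq\M(\A)$ be a C*-subalgebra that is weak*-dense in $\A^{**}$.
If $\D$ is nuclear (resp.\ exact), then so is $\A$.
\end{theorem}

\begin{proof}
The inclusion extends to a normal $*$-epimorphism $\kappa\colon\D^{**}\to\A^{**}$, so $\A^{**}$ is a direct summand of $\D^{**}$.
By \ref{F:inj} this settles the nuclear case.
It also provides a $*$-homomorphism $j\colon\A\to\D^{**}$ with $\kappa\circ j=\id_\A$.

Suppose that $\D$ is exact.
Let $\I$ be an ideal in a C*-algebra $\B$ and put $\C:=\B/\I$.
Choose a non-degenerate representation $\rho$ of $\A\otimes\B$ with kernel $\A\otimes\I$.
Then $\rho=\pi\times\sigma$ for commuting non-degenerate representations $\pi$ of $\A$ and $\sigma$ of $\B$, and $\sigma$ induces a representation $\dot\sigma$ of $\C$.
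We must show that $\pi\times\dot\sigma$ is continuous for the minimal norm on $\A\odot\C$.

Let $\bar\pi$ be the normal extension of $\pi$ to $\A^{**}$.
Since $\D\otimes\B\subseteq\M(\A\otimes\B)$, the representation $\rho$ extends to $\D\otimes\B$, where it equals $\bar\pi\times\sigma$.
It vanishes on $\D\otimes\I$, so by exactness it induces a representation of $\D\otimes\C$.
The normal extension of the latter to $(\D\otimes\C)^{**}$ restricts to $(\bar\pi\circ\kappa)\times\dot\sigma$ on $\D^{**}\odot\C$.
By \ref{F:C} this restriction is continuous for the minimal norm.
Its composition with $j\otimes\id_\C$ is $\pi\times\dot\sigma$, which completes the proof.
\end{proof}

We shall produce multipliers with the help of a standard observation.

\begin{lemma}\label{L:cai}
Let $\mathcal{Y}$ be a subset of a C*-algebra and let $(c_i)$ be a net of contractions with $c_iy\to y$ and $yc_i\to y$ for all $y\in\mathcal{Y}$.
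Then $c_iT\to T$ and $Tc_i\to T$ for all $T\in\ca(\mathcal{Y})$.
\end{lemma}

\begin{proof}
A contraction $c$ satisfies $(1-c)(1-c^*)\leq(1-c)+(1-c^*)$, whence
\[
\|(1-c^*)y\|^2\leq2\|y\|\,\|(1-c)y\|.
\]
Thus $c_i^*y\to y$, and symmetrically $yc_i^*\to y$.
Taking adjoints gives the claim on $\mathcal{Y}^*$, and hence on $\ca(\mathcal{Y})$.
\end{proof}

\subsection{Sums over semilattices}

The following is the induction used for the cores in \cite[Section 3]{KP26}.

\begin{lemma}\label{L:semi}
Let $(\Lambda,\wedge)$ be a finite semilattice and let $\{\K_s\}_{s\in\Lambda}$ be C*-subalgebras of a C*-algebra with $\K_s\K_t\subseteq\K_{s\wedge t}$.
Then $\sum_s\K_s$ is a C*-algebra.
It is nuclear, exact or of type I whenever every $\K_s$ is.
\end{lemma}

\begin{proof}
Let $s$ be maximal in $\Lambda$.
Then $\Lambda\setminus\{s\}$ is a semilattice, and by induction $\J:=\sum_{t\neq s}\K_t$ is a C*-algebra with the property in question.
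It is an ideal in $\J+\K_s$, which is therefore closed.
Nuclearity and type I pass to quotients and extensions, and for exactness we apply \ref{F:glue}.
\end{proof}

\section{Continuous product systems}\label{S:cps}

\subsection{Notation}

Fix a cone $P\subseteq\bR^d$ with interior $P^\circ$.
We write $x\leq y$ when $y-x\in P$.
For a finite non-empty set $Z\subseteq\bR^d$ we let
\[
\up(Z):=\bigcap_{z\in Z}(z+P)
\]
be its set of upper bounds.
This set is non-empty, since it contains all large multiples of any given point of $P^\circ$.

\subsection{The spectral C*-algebra}

Banach bundles are understood in the sense of \cite[II.13]{FD88}.
Over a locally compact base, a continuous section passes through every point of such a bundle \cite[Appendix C]{FD88}.

\begin{definition}
A \emph{continuous product system} over $P$ with coefficient C*-algebra $A$ is a Banach bundle $X=\{X_x\}_{x\in P}$ of non-degenerate C*-correspondences over $A$, with $X_0=A$, such that:
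\begin{enumerate}
\item the inner product is continuous;
\item $X$ has a continuous associative multiplication that extends the module actions and induces unitaries of correspondences $X_x\otimes_AX_y\to X_{x+y}$.
\end{enumerate}
It is \emph{proper} if $A$ acts on the left of each $X_x$ by elements of $\K(X_x)$.
\end{definition}

For $\xi\in X_x$ the map $X_y\to X_{x+y}$, $\eta\mapsto\xi\eta$, is adjointable.
We write its adjoint as $\theta\mapsto\xi^*\theta$, so that $\xi^*(\xi'\eta)=\sca{\xi,\xi'}\eta$.
The operation $(\xi,\theta)\mapsto\xi^*\theta$ is jointly continuous.
Indeed, $\theta$ can be approximated by a finite sum $\sum_js_j(x)s_j'(y)$ with continuous sections $s_j,s_j'$.
The approximation persists near $(\xi,\theta)$, and $\sum_j\sca{\xi,s_j(x)}s_j'(y)$ depends continuously on $(\xi,y)$.

Let $C_c(X)$ be the space of continuous sections with compact support, and let $C_c^\circ(X)$ consist of those supported in $P^\circ$.
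The \emph{Fock module} $\F X$ is the completion of $C_c(X)$ for the inner product $\int_P\sca{\ze(y),\ze'(y)}\,dy$.
Since $\|\ze\|^2\leq\int\|\ze(y)\|^2\,dy$, the space $C_c^\circ(X)$ is dense in $\F X$, and bounded Borel functions on $P$ act on $\F X$ by adjointable multiplication operators.

For $\xi\in X_x$ and $f\in C_c^\circ(X)$ define $\xi f,f\xi\in C_c^\circ(X)$ by
\[
(\xi f)(y):=\xi f(y-x)\quad\text{and}\quad(f\xi)(y):=f(y-x)\xi\quad\text{for }y\geq x,
\]
and by $0$ elsewhere.
The formula $\la(\xi)\ze:=\xi\ze$ defines $\la(\xi)\in\L(\F X)$, with $\|\la(\xi)\|\leq\|\xi\|$ and $(\la(\xi)^*\ze)(y)=\xi^*\ze(x+y)$.
By joint continuity and compactness of supports, $\xi f$ and $f\xi$ depend continuously on $\xi\in X$ in the $L^1$-norm.
For the same reason $\la(\xi)\ze$ and $\la(\xi)^*\ze$ depend continuously on $\xi$ in $\F X$.
Hence for $f\in C_c(X)$ the strong integral
\[
\la(f):=\int_P\la(f(x))\,dx
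\]
defines an element of $\L(\F X)$ with $\|\la(f)\|\leq\|f\|_1$.
For $f\in C_c^\circ(X)$ we have
\begin{equation}\label{Eq:mult}
\la(\xi)\la(f)=\la(\xi f)\quad\text{and}\quad\la(f)\la(\xi)=\la(f\xi).
\end{equation}

\begin{definition}
The \emph{spectral C*-algebra} of $X$ is $\S(X):=\ca(\la(f)\mid f\in C_c^\circ(X))$.
We also set $\D(X):=\ca(\la(\xi)\mid\xi\in X)$.
\end{definition}

By the norm estimate above, $\S(X)$ contains $\la(f)$ for every $f\in C_c(X)$.

\begin{proposition}\label{P:mult}
Let $X$ be a continuous product system over a cone $P$.
Then $\S(X)$ acts non-degenerately on $\F X$, and $\la$ is a strictly continuous map from $X$ to $\M(\S(X))$.
Moreover $\D(X)$ is weak*-dense in $\S(X)^{**}$.
\end{proposition}

\begin{proof}
For a positive contraction $b\in A$ choose a continuous section $s_b$ of norm at most one with $s_b(0)=b$.
Let $g\in C_c(P^\circ)$ be a probability density and put $e:=gs_b$.
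For $f\in C_c^\circ(X)$, the operator
\[
\la(e)\la(f)=\int g(x)\la(s_b(x)f)\,dx
\]
tends to $\la(bf)$ in norm as the support of $g$ shrinks to $0$.
By non-degeneracy and compactness, $bf\to f$ uniformly as $b$ runs through an approximate unit.
The same reasoning applies to $\la(f)\la(e)$ and to $\la(e)\ze$.
By Lemma~\ref{L:cai} there is thus a net of contractions $\la(e_i)$ that is an approximate identity for $\S(X)$ and converges strongly to $1$ on $\F X$.

For $T\in\S(X)$, equation \eqref{Eq:mult} gives
\[
\la(\xi)T=\lim_i\la(\xi e_i)T\quad\text{and}\quad T\la(\xi)=\lim_iT\la(e_i\xi),
\]
uniformly on norm-bounded subsets of $X$.
Hence both products lie in $\S(X)$ and are norm-continuous in $\xi$.

It follows that $\la(f)T=\int\la(f(x))T\,dx$ as a norm-convergent integral.
By the Cohen Factorisation Theorem every functional on $\S(X)$ has the form $\mu(\,\cdot\,T)$.
So a functional that annihilates $\D(X)$ also annihilates $\la(f)$.
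The weak* closure of $\D(X)$ therefore contains the generators of $\S(X)$, and it equals $\S(X)^{**}$.
\end{proof}

\subsection{Words and cores}

A \emph{word} $w$ is a formal product $\xi_n^{\eps_n}\cdots\xi_1^{\eps_1}$ with $\xi_j\in X_{x_j}$ and $\eps_j=\pm1$, where the exponent $-1$ stands for an adjoint.
Put $g_0:=0$ and $g_k:=\sum_{j\leq k}\eps_jx_j$, and let
\[
Z_w:=\{-g_0,-g_1,\dots,-g_n\}.
\]
We call $g_n$ the \emph{degree} of $w$, and we call $w$ \emph{neutral} if $g_n=0$.
For $y\in\up(Z_w)$ the letters can be applied successively to $X_y$, and this defines $w_y\in\L(X_y,X_{y+g_n})$.
Note that $w_{y+y'}(\xi\eta)=(w_y\xi)\eta$ for $\xi\in X_y$ and $\eta\in X_{y'}$.

A \emph{representation} of $X$ is a multiplicative, fibrewise linear map $t$ into a C*-algebra with $t(\xi)^*t(\eta)=t(\sca{\xi,\eta})$ for $\xi,\eta$ in the same fibre.
An example is $\la$.
Writing $t(w)$ for the corresponding product of operators, we have
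\begin{equation}\label{Eq:word}
t(w)t(\xi)=t(w_y\xi)\quad\text{for }y\in\up(Z_w)\text{ and }\xi\in X_y.
\end{equation}
If $w$ is neutral, then the formulas for $\la(\xi)$ and $\la(\xi)^*$ give
\begin{equation}\label{Eq:neutral}
(\la(w)\ze)(y)=\begin{cases}w_y\ze(y)&\text{if }y\in\up(Z_w),\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\la^{(x)}\colon\K(X_x)\to\D(X)$ be the $*$-homomorphism that sends the rank-one operator $\xi\sca{\eta,\cdot\,}$ to $\la(\xi)\la(\eta)^*$.
By \eqref{Eq:neutral}, $\la^{(x)}(k)$ acts as $k\otimes\id_{X_{y-x}}$ at the points $y\geq x$ and as $0$ at all others.

For $\om\in\bR^d$ let $\ga_\om$ be conjugation by the multiplication operator $e^{i\om\cdot y}$.
It preserves $\S(X)$ and $\D(X)$, and $\ga_\om(\la(\xi))=e^{i\om\cdot x}\la(\xi)$ for $\xi\in X_x$.
Every character of the discrete group $\bR^d$ is a pointwise limit of continuous characters.
Along such a net the isometries $\ga_\om$ converge pointwise in norm on the span of the $\la(w)$.
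Hence the action $\ga$ on $\D(X)$ extends to a continuous action of the Bohr compactification of $\bR^d$.

Suppose that $\D\subseteq\D(X)$ is a C*-subalgebra generated by elements that are homogeneous for this action.
Its fixed point algebra $\D_0$ is then the closed span of the products of degree zero in these generators and their adjoints.
We call $\D_0$ the \emph{core} of $\D$.

\begin{theorem}\label{T:core}
Let $X$ be a continuous product system over a cone $P$ with coefficient C*-algebra $A$.
Let $\D\subseteq\D(X)$ be generated by homogeneous elements, and suppose that every $\la(\xi)$ is the strict limit of a bounded net in $\D$.
Then
\[
\D_0\text{ is nuclear}\ \Longrightarrow\ \S(X)\text{ is nuclear}\ \Longrightarrow\ A\text{ is nuclear},
\]
and the same implications hold for exactness.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:mult} the algebra $\D$ is weak*-dense in $\S(X)^{**}$.
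The first implication thus follows from \ref{F:fix} and Theorem~\ref{T:transfer}.

For the second we keep the notation of the proof of Proposition~\ref{P:mult}.
Put $\ze:=g^{1/2}s_b$ and consider the completely positive contractions
\[
A\to\S(X);\ a\mapsto\la(e_i)^*\la(a)\la(e_i),\qquad\S(X)\to A;\ T\mapsto\sca{\ze,T\ze}.
\]
In the limit over $i$, their composition sends $a$ to $\int g(y)\sca{s_b(y),as_b(y)}\,dy$.
This tends to $bab$ as the support of $g$ shrinks to $0$.
Hence $\id_A$ is a point-norm limit of completely positive contractions that factor through $\S(X)$.
If $\S(X)$ is nuclear, then $\id_A$ is nuclear.
If $\S(X)$ is exact, then every completely positive contraction $\S(X)\to\B(H)$ is nuclear.
So a faithful representation of $A$ is nuclear, and $A$ is exact.
\end{proof}

\subsection{The half-line}

Following \cite{Fow02}, a product system over $\bR_+^d$ is \emph{compactly aligned} if $(k\otimes\id)(k'\otimes\id)\in\K(X_{x\vee y})$ for all $k\in\K(X_x)$ and $k'\in\K(X_y)$.
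For $d=1$ this is automatic, as $x\vee y\in\{x,y\}$.

\begin{theorem}\label{T:halfline}
Let $X$ be a continuous product system over $\bR_+$, or more generally a compactly aligned continuous product system over $\bR_+^d$.
Then $\S(X)$ is nuclear (resp.\ exact) if and only if $A$ is nuclear (resp.\ exact).
\end{theorem}

\begin{proof}
Put $\K_x:=\la^{(x)}(\K(X_x))$.
The pointwise description of $\la^{(x)}$ gives $\K_x\K_y\subseteq\K_v$ for $v=x\vee y$.
Since $X_x=[\K(X_x)X_x]$, we obtain
\[
\la(X_x)^*\la(X_y)\subseteq[\la(X_x)^*\K_v\la(X_y)]\subseteq[\la(X_{v-x})\la(X_{v-y})^*].
\]
Thus $\D(X)$ is densely spanned by the operators $\la(\xi)\la(\eta)^*$, and its core is the closure of $\sum_x\K_x$.
Each $\K(X_x)$ is Morita equivalent to an ideal of $A$, so $\K_x$ inherits nuclearity and exactness from $A$.
By Lemma~\ref{L:semi}, applied to the finite $\vee$-closed subsets of $\bR_+^d$, so does the core.
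Theorem~\ref{T:core} now gives both directions.
\end{proof}

\section{Proper product systems}\label{S:afa}

\subsection{Approximately finitely aligned cones}

\begin{definition}
A cone $P$ is \emph{approximately finitely aligned} if for every $Z=\{z_1,z_2\}\subseteq\bR^d$ and $a\in P^\circ$ there is a finite set $S\subseteq\up(Z)$ with $a+\up(Z)\subseteq S+P$.
\end{definition}

\begin{lemma}\label{L:afa}
The definition is unchanged if $S$ is only required to be bounded.
It is also unchanged if $Z$ ranges over all finite non-empty subsets of $\bR^d$.
\end{lemma}

\begin{proof}
Let $S\subseteq\up(Z)$ be bounded with $a+\up(Z)\subseteq S+P$.
The compact set $a+\overline S$ is covered by the open sets $s+P^\circ$ with $s\in\overline S$.
So there is a finite set $S'\subseteq\overline S$ with $2a+\up(Z)\subseteq S'+P$.

For the second claim we induct on $|Z|$.
Let $S$ work for $(Z,a)$, let $z\in\bR^d$, and for $s\in S$ let $S_s$ work for $(\{s,z\},a)$.
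If $y\in\up(Z\cup\{z\})$, then $y+a\in\up(\{s,z\})$ for some $s\in S$, and so $y+2a\in S_s+P$.
Hence $\bigcup_sS_s$ works for $(Z\cup\{z\},2a)$.
\end{proof}

\begin{example}\label{E:good}
Let $P$ be polyhedral.
Then $\up(Z)$ is a polyhedron with recession cone $P$, and hence the sum of a polytope and $P$.
So $P$ is approximately finitely aligned by Lemma~\ref{L:afa}.

Next let $P$ be symmetric, that is, the cone of squares in a Euclidean Jordan algebra with unit $1$ \cite{FK94}.
Light cones and cones of positive matrices are of this form.
Inversion reverses the order on $P^\circ$.
Thus for $C>0$ the map
\[
h(y):=C\,1-C^2(C\,1+y)^{-1}
\]
is order-preserving on $P$, and by the spectral theorem it satisfies $0\leq h(y)\leq y$ and $h(y)\leq C\,1$.
Given $Z$ and $a$, translate so that $Z\subseteq P$ and pick $\eps>0$ with $\eps1\leq a$.
Take $C$ so large that $h(z)+\eps1\geq z$ for all $z\in Z$.
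For $y\in\up(Z)$ we then have $h(y)+\eps1\in\up(Z)$ and $h(y)+\eps1\leq y+a$.
These elements form a bounded set, so $P$ is approximately finitely aligned.
\end{example}

\begin{example}\label{E:bad}
We use the classical convex body whose extreme points do not form a closed set; such bodies also produce horofunctions that are not Busemann points in the work of Walsh \cite{Wal07}.
Let $Q\subseteq\bR^3$ be the convex hull of the points $c(\theta):=(\cos\theta,\sin\theta,0)$ and $(1,0,\pm1)$.
Let $P\subseteq\bR^4$ be the cone of affine functions on $\bR^3$ that are non-negative on $Q$.
Let $z$ be the third coordinate function and $Z:=\{z,-z\}$.
Every $s\in\up(Z)$ satisfies $s(1,0,\pm1)\geq1$, and hence $s(c(0))\geq1$.

Let $y_n$ be the affine function that does not depend on the third coordinate and satisfies
\[
y_n(c(\theta))=\frac{1-\cos(\theta-1/n)}{1-\cos(1/n)}.
\]
Then $y_n\in\up(Z)$ and $y_n(c(1/n))=0$.
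By continuity, a given $s\in\up(Z)$ satisfies $s\leq y_n+\frac12$ for only finitely many $n$.
So $P$ is not approximately finitely aligned.
Projecting onto the first factor shows that neither is $P\times\bR_+^k$ for any $k$.
\end{example}

\subsection{Nuclearity and exactness}

For $z\in\bR^d$ let $\chi_z\in\L(\F X)$ be multiplication by the indicator function of $P\cap(z+P)$.
These commuting projections satisfy
\begin{equation}\label{Eq:chi}
\la(\xi)\chi_z=\chi_{z+x}\la(\xi)\quad\text{for }\xi\in X_x.
\end{equation}
We shall cut each creation operator slightly away from the boundary of $P$.
This does not change the bidual that the operators generate, and it supplies the translation $a$ in the definition of approximate finite alignment.

\begin{theorem}\label{T:proper}
Let $P$ be an approximately finitely aligned cone and let $X$ be a proper continuous product system over $P$ with unital coefficient C*-algebra $A$.
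Then $\S(X)$ is nuclear (resp.\ exact) if and only if $A$ is nuclear (resp.\ exact).
\end{theorem}

\begin{proof}
By Theorem~\ref{T:core} only the passage from $A$ to $\S(X)$ remains.

\smallskip\noindent{\it Step 1: a dense subalgebra.}
As $A$ is unital and $X$ is proper, $\K(X_x)=\L(X_x)$ and $\chi_x=\la^{(x)}(1)\in\D(X)$ for $x\in P$.
By normalising a continuous section through $1\in X_0$, we get a continuous section $v$ near $0$ with $v(0)=1$ and $\sca{v(x),v(x)}=1$.
Taking powers shows that every fibre contains a vector $\xi$ with $\sca{\xi,\xi}=1$.
Given $z\in\bR^d$, choose such a $\xi\in X_x$ with $z+x\in P$.
Then $\chi_z=\la(\xi)^*\chi_{z+x}\la(\xi)$ by \eqref{Eq:chi}, so $\chi_z$ belongs to the core of $\D(X)$.
Set
\[
\D:=\ca\big(\la(\xi)\chi_b,\ \chi_z\mid\xi\in X,\ b\in P^\circ,\ z\in\bR^d\big)\subseteq\D(X).
\]
As $b\to0$ we have $\la(v(b))\to1$ strictly, and $\chi_b\la(v(b))=\la(v(b))$.
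Hence $\chi_b\to1$ strictly, and $\D$ satisfies the hypothesis of Theorem~\ref{T:core}.

\smallskip\noindent{\it Step 2: the core.}
Consider finitely many products $T_1,\dots,T_N$ of degree zero in the generators of $\D$ and their adjoints.
It suffices to place them in a C*-subalgebra of $\D_0$ that is nuclear (resp.\ exact) when $A$ is.

By \eqref{Eq:chi} we have $\la(\xi)\chi_b=\chi_b\la(\xi)\chi_b$, so each creation or annihilation operator in $T_i$ has such a projection on both sides.
Move all projections to the right using \eqref{Eq:chi}.
A projection $\chi_b$ that passes the letters $\xi_k^{\eps_k},\dots,\xi_1^{\eps_1}$ becomes $\chi_{b-g_k}$.
Let $I_0$ be the set of indices $i$ for which $T_i$ contains a creation or annihilation operator.
We obtain products $m_i$ of projections $\chi_z$, neutral words $w_i$ and a single small $a\in P^\circ$ such that:
\begin{itemize}
\item if $i\notin I_0$, then $T_i=m_i$;
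\item if $i\in I_0$, then $T_i=\la(w_i)m_i$ and $m_i$ is supported in $2a+\up(Z_{w_i})$.
\end{itemize}

For $\emptyset\neq I\subseteq I_0$ put $Z_I:=\bigcup_{i\in I}Z_{w_i}$.
By Lemma~\ref{L:afa} there is a finite set $S_I\subseteq\up(Z_I)$ with $a+\up(Z_I)\subseteq S_I+P$.
Note that $S_I\subseteq P$ because $0\in Z_I$.
Let $q$ be a minimal projection of the finite-dimensional commutative algebra generated by $1$, the $m_i$, and the $\chi_{s+a}$ with $s\in\bigcup_IS_I$.
It lies in the centre of $\D_0$.
Put $I:=\{i\in I_0\mid q\leq m_i\}$.

If $I=\emptyset$, set $\B_q:=\bC q$.
Otherwise $q$ is supported in $2a+\up(Z_I)\subseteq a+S_I+P$.
By minimality, $q\leq\chi_{s+a}$ for some $s\in S_I$, and we set
\[
\B_q:=q\,\la^{(s)}(\K(X_s)).
\]
This is a quotient of $\K(X_s)$ with unit $q$.
It lies in $\D_0$, since for $\xi,\eta\in X_s$ we have
\[
q\la(\xi)\la(\eta)^*=q\,(\la(\xi)\chi_a)(\la(\eta)\chi_a)^*.
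\]
For $i\in I$ we have $s\in\up(Z_{w_i})$, so \eqref{Eq:neutral} yields
\[
T_iq=\la(w_i)\chi_sq=q\,\la^{(s)}((w_i)_s)\in\B_q.
\]
For $i\notin I$ we have $T_iq\in\{0,q\}$.
Therefore $T_1,\dots,T_N$ belong to the finite direct sum $\bigoplus_q\B_q\subseteq\D_0$, which inherits nuclearity and exactness from $A$.
\end{proof}

\subsection{Necessity of the alignment condition}

\begin{theorem}\label{T:converse}
Let $P$ be a cone that is not approximately finitely aligned.
Then there is a proper continuous product system $X$ over $P$, with a separable unital coefficient C*-algebra of type I, such that a quotient of $\S(X)$ contains $\ca(\bF_2)$.
In particular $\S(X)$ is not exact.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:afa} there are $Z=\{z_1,z_2\}$, $a\in P^\circ$ and points $y_n\in\up(Z)$ such that
\begin{equation}\label{Eq:far}
s\in\up(Z)\text{ and }s\leq y_n+2a\quad\Longrightarrow\quad|s|>n.
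\end{equation}
Choose an open ball $B$ centred at $0$ with $-a\leq v\leq a$ for all $v\in B$.
Fix $0\leq\varphi\in C_c(B)$ with $\|\varphi\|_2=1$.
For $i=1,2$ put $c_{n,i}:=y_n+a-z_i$, so that $c_{n,i}+B\subseteq P$.
By \ref{F:free} there are unitaries $u_{n,i}\in M_{k_n}(\bC)$ such that the operators $u_i:=\bigoplus_nu_{n,i}$ on $H:=\bigoplus_n\bC^{k_n}$ generate a copy of $\ca(\bF_2)$.

\smallskip\noindent{\it Step 1: the coefficient algebra.}
The cone acts on $\prod_nC_b(P,M_{k_n}(\bC))$ by the unital endomorphisms $\al_x(f)(y):=f(y+x)$.
Put
\[
f_i(y):=\big(\varphi(y-c_{n,i})u_{n,i}\big)_n,
\]
and let $A$ be the unital C*-algebra generated by all $\al_x(f_i)$.
Since $\varphi$ is uniformly continuous, $\al$ is point-norm continuous on $A$, and $A$ is separable.

Fix $x_1,x_2\in P$.
Suppose that the $n$-th components of $\al_{x_1}(f_1)$ and $\al_{x_2}(f_2)$ are both non-zero at some $y\in P$.
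Then $y+x_i=c_{n,i}+v_i$ with $v_i\in B$, and so
\[
s:=y_n+2a-y=z_i+x_i+(a-v_i)\quad\text{for }i=1,2.
\]
Thus $s\in\up(Z)$ and $s\leq y_n+2a$, while $|s|$ is bounded independently of $n$ and $y$.
By \eqref{Eq:far} this happens for only finitely many $n$.

Let $\J:=A\cap\bigoplus_nC_b(P,M_{k_n}(\bC))$, which is an ideal of type I.
For each $i$ the translates of $f_i$ generate a commutative C*-algebra, and we have just shown that these two algebras are orthogonal modulo $\J$.
Hence $A/\J$ is commutative and $A$ is of type I.

\smallskip\noindent{\it Step 2: the spectral C*-algebra.}
Let $X$ be the trivial bundle $P\times A$.
Give $X_x$ the standard right Hilbert module structure and the left action $\al_x$, and define the product of $\xi\in X_x$ and $\eta\in X_y$ to be $\al_y(\xi)\eta$.
This is a proper continuous product system with $\F X=L^2(P)\otimes A$.

Evaluation at $0\in P$ represents $A$ on $H$, and it induces a representation $\rho$ of $\L(\F X)$ on $L^2(P,H)$.
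For $f\in X_0=A$ the operator $\rho(\la(f))$ is multiplication $M_f$ by the function $f$.
The vector $1\in X_x$ is sent to translation by $x$.
For $k\in L^1(\bR^d)$ let $W(k)$ be the compression to $L^2(P,H)$ of convolution by $k$.
Then $\rho(\S(X))$ contains $W(g)^*W(h)=W(g^**h)$ for all $g,h\in C_c(P^\circ)$.
Such convolutions are dense in $L^1(\bR^d)$, since every compact set has a translate inside $P^\circ$.
By Proposition~\ref{P:mult} we conclude that
\[
M_fW(k)M_{f'}\in\rho(\S(X))\quad\text{for all }f,f'\in A\text{ and }k\in L^1(\bR^d).
\]

Let $J_i\colon L^2(B)\otimes H\to L^2(P,H)$ be the isometry that translates the $n$-th component by $c_{n,i}$.
Then $M_{f_i}=J_i(\varphi\otimes u_i)J_i^*$ and $M_{|f_i|}=J_i(\varphi\otimes1)J_i^*$.
Choose $k\in C_c(\bR^d)$ equal to $1$ on the sets $z_j-z_i+B-B$ for $i,j\in\{1,2\}$.
The difference $c_{n,i}-c_{n,j}=z_j-z_i$ does not depend on $n$.
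Hence $J_i^*W(k)J_j$ is the integral operator on $L^2(B)$ with constant kernel $1$, tensored with the identity of $H$.
Writing $p$ for the projection onto $\bC\varphi$, we get
\[
M_{|f_i|}W(k)M_{|f_j|}=J_i(p\otimes1)J_j^*\quad\text{and}\quad M_{f_i}W(k)M_{|f_i|}=J_i(p\otimes u_i)J_i^*.
\]
Products of these operators give $J_1(p\otimes u_i)J_1^*\in\rho(\S(X))$ for $i=1,2$, and these two elements generate a copy of $\ca(\bF_2)$.
\end{proof}

Theorem~\ref{T:C} follows.
Indeed, (i) implies (ii) and (iii) by Theorem~\ref{T:proper}, each of these implies (iv), and (iv) implies (i) by Theorem~\ref{T:converse}.

\section{CCR flows}\label{S:ccr}

\subsection{Isometric representations and second quantisation}

An \emph{isometric representation} of $P$ is a strongly continuous semigroup $V=(V_x)_{x\in P}$ of isometries on a Hilbert space $K$.
It is \emph{pure} if $\bigcap_xV_xK=(0)$.
For $g\in L^1(P)$ we write $V(g):=\int g(x)V_x\,dx$, and we set
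\[
\T(V):=\ca(V(g)\mid g\in L^1(P)).
\]
The argument of Proposition~\ref{P:mult} shows that $x\mapsto V_x$ is a strictly continuous map into $\M(\T(V))$.

The usual inductive limit construction extends $V$ to a strongly continuous unitary representation $U$ of $\bR^d$, on a space in which $\bigcup_{x\in P}U_{-x}K$ is dense.
We write $\spec(V)\subseteq\bR^d$ for the support of the spectral measure of $U$.
By translating vectors into $K$ we see that
\begin{equation}\label{Eq:norm}
\|V(g)\|=\sup_{\om\in\spec(V)}\Big|\int g(x)e^{i\om\cdot x}\,dx\Big|.
\end{equation}
In the same way, for each $\om\in\spec(V)$ there are unit vectors $h_n\in K$ with $\|V_xh_n-e^{i\om\cdot x}h_n\|\to0$ for all $x\in P$.

Let $V$ be pure and $K$ separable.
Let $\Gamma(K)$ be the symmetric Fock space, with exponential vectors $\ex(\xi)$ and vacuum $\Omega=\ex(0)$.
For a contraction $T$ on $K$ we write $\Gamma(T)\ex(\xi):=\ex(T\xi)$.
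The product system $E^V$ of the CCR flow of $V$ has fibres
\[
E_x:=\Gamma(\ker V_x^*)\subseteq\Gamma(K).
\]
For $u\in E_x$ there is an operator $\phi(u)$ on $\Gamma(K)$, depending linearly and isometrically on $u$, such that
\[
\phi(\ex(\xi))\ex(\ze)=\ex(\xi+V_x\ze)\quad\text{and}\quad\phi(u)^*\phi(u')=\sca{u,u'}1.
\]
The product in $E^V$ is $uv:=\phi(u)v$.
Thus $\phi$ is a representation of $E^V$, and $\phi(u)\Omega=u$.

We give $E^V$ the topology inherited from $P\times\Gamma(K)$.
The sections $x\mapsto\ex((1-V_xV_x^*)\xi)$ are continuous and fibrewise total.
Testing on them shows that $E^V$ is a continuous product system with $A=\bC$, and that $\phi$ is strongly continuous.
We write $\Omega_x$ for the vacuum regarded as an element of $E_x$.
Then $\Omega_x\Omega_y=\Omega_{x+y}$ and $\phi(\Omega_x)=\Gamma(V_x)$.

\subsection{Commuting range projections}

\begin{theorem}\label{T:commuting}
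Let $V$ be a pure isometric representation of a cone $P$ on a separable Hilbert space, and suppose that the projections $V_xV_x^*$ commute.
Then $\S(E^V)$ is nuclear.
\end{theorem}

\begin{proof}
Let $Q_z$ be the projection onto $U_zK$.
Any two points of $\bR^d$ have a common translate in $P$, so the $Q_z$ commute.
Every word $T$ in the operators $V_x$ and $V_x^*$ is the restriction to $K$ of $U_g$ times a product of projections $Q_z$, where $g$ is the degree of the word.
Hence these words are partial isometries with commuting initial and final projections, and those of degree zero are projections.

For such a word $T$ and vectors $\xi,\eta\in K$ with $T^*\xi=0$ and $T\eta=0$, define
\[
G(\xi,T,\eta)\ex(\ze):=e^{\sca{\eta,\ze}}\ex(\xi+T\ze)
\]
on the span of the exponential vectors.
Then
\begin{equation}\label{Eq:gauss}
G(\xi,T,\eta)G(\xi',T',\eta')=e^{\sca{\eta,\xi'}}G(\xi+T\xi',\,TT',\,\eta'+T'^*\eta).
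\end{equation}
The new triple is again admissible, because $T^*T$ commutes with $T'T'^*$.
Indeed,
\[
(TT')^*(\xi+T\xi')=T'^*(T'T'^*)(T^*T)\xi'=T'^*(T^*T)T'T'^*\xi'=0,
\]
and symmetrically $TT'(\eta'+T'^*\eta)=0$.

If $T$ is a projection, then $G(\xi,T,\eta)$ is the operator $\ex(\xi)\sca{\ex(\eta),\cdot\,}\otimes1$ on $\Gamma(K)=\Gamma(\ker T)\otimes\Gamma(TK)$.
These operators densely span the type I algebra
\[
\K_T:=\K(\Gamma(\ker T))\otimes1.
\]
By \eqref{Eq:gauss} we have $\K_T\K_{T'}\subseteq\K_{TT'}$ for words $T,T'$ of degree zero.
For $\ex(\xi)\in E_x$ we have $\phi(\ex(\xi))=G(\xi,V_x,0)$ and $\phi(\ex(\xi))^*=G(0,V_x^*,\xi)$.
Therefore, if $w$ is a neutral word in $E^V$ whose letters are exponential vectors, then $\phi(w)$ lies in some $\K_T$.

Let $\B$ be the C*-algebra on $L^2(P)\otimes\Gamma(K)$ generated by the operators $1_{\up(Z_w)}\otimes\phi(w)$ for all such $w$.
Finitely many of these lie in the tensor product of a finite-dimensional commutative algebra with a sum $\sum_T\K_T$ over a finite semilattice.
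By Lemma~\ref{L:semi} they generate an algebra of type I.
Hence $\B$ is nuclear.

The Fock space $\F E^V$ is a subspace of $L^2(P)\otimes\Gamma(K)$.
Applying \eqref{Eq:word} to $\Omega$ shows that $\phi(w)$ restricts to $w_y$ on $E_y$ for $y\in\up(Z_w)$.
By \eqref{Eq:neutral}, the operator $1_{\up(Z_w)}\otimes\phi(w)$ thus leaves $\F E^V$ invariant and restricts to $\la(w)$.
The set of these operators is selfadjoint, and exponential vectors are total in each fibre.
So the core of $\D(E^V)$ is a quotient of $\B$, and Theorem~\ref{T:core} applies.
\end{proof}

\subsection{The smallest quotient}

We now show that every representation of $\S(E^V)$ weakly contains the one on $\Gamma(K)$, up to a gauge automorphism.

\begin{proposition}\label{P:smallest}
Let $V$ be a pure isometric representation of a cone $P$ on a separable Hilbert space $K$.
\begin{enumerate}
\item There is a non-degenerate representation $\Phi$ of $\S(E^V)$ on $\Gamma(K)$ such that $\Phi(\la(f))=\int\phi(f(x))\,dx$.
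\item Every proper ideal of $\S(E^V)$ is contained in $\ker(\Phi\circ\ga_\om)$ for some $\om\in\bR^d$.
\item If $\spec(V)=\bR^d$, then $\ker\Phi$ is the largest proper ideal of $\S(E^V)$.
\item $\T(V)$ is a quotient of a C*-subalgebra of $\Phi(\S(E^V))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a formal $*$-polynomial $T$ without constant term in the operators $\la(f)$, write $T_\phi$ for the same polynomial in the operators $\int\phi(f(x))\,dx$.
The vectors $T_\phi\Omega$ include all the integrals $\int f(x)\,dx$, so by purity they are dense in $\Gamma(K)$.

Let $\pi$ be a non-zero non-degenerate representation of $\S(E^V)$, extended to the multiplier algebra.
By Proposition~\ref{P:mult}, $t:=\pi\circ\la$ is a $*$-strongly continuous representation of $E^V$, and $\pi(\la(f))=\int t(f(x))\,dx$.
The operators $W_x:=t(\Omega_x)$ form an isometric representation of $P$.
We claim that
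\begin{equation}\label{Eq:weak}
\|T_\phi\|\leq\|\pi(\ga_{-\om}(T))\|\quad\text{for all }\om\in\spec(W).
\end{equation}

After replacing $\pi$ by $\pi\circ\ga_{-\om}$ we may assume that $\om=0$.
Choose unit vectors $h_n$ with $\|W_xh_n-h_n\|\to0$ for all $x\in P$.
Let $w$ be a word of degree $g$ and fix $y\in\up(Z_w)$.
Applying \eqref{Eq:word} first to $t$ and then to $\phi$, we get
\[
\lim_n\sca{h_n,t(w)h_n}=\lim_n\sca{W_{y+g}h_n,t(w)W_yh_n}=\sca{\Omega_{y+g},w_y\Omega_y}=\sca{\Omega,\phi(w)\Omega}.
\]
By dominated convergence, $\sca{h_n,\pi(T)h_n}\to\sca{\Omega,T_\phi\Omega}$ for every $*$-polynomial $T$.
If $S$ is another $*$-polynomial, then
\[
\|T_\phi S_\phi\Omega\|=\lim_n\|\pi(T)\pi(S)h_n\|\leq\|\pi(T)\|\,\|S_\phi\Omega\|.
\]
This proves \eqref{Eq:weak}.

The set $\spec(W)$ is never empty.
Taking $\pi$ faithful in \eqref{Eq:weak} gives (i), and taking $\pi$ with a prescribed kernel gives (ii).
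For $\pi=\Phi$, equation \eqref{Eq:mult} shows that $W_x=\Gamma(V_x)$, and this has $V$ as a direct summand.
So if $\spec(V)=\bR^d$, then $\ker\Phi\subseteq\ker(\Phi\circ\ga_\om)$ for all $\om$.
Thus $\ker\Phi$ is gauge-invariant, and (iii) follows from (ii).

Finally, $\Phi(\S(E^V))$ contains $\int g(x)\Gamma(V_x)\,dx$ for all $g\in L^1(P)$.
The one-particle space reduces these operators, and their restrictions to it generate $\T(V)$.
This is (iv).
\end{proof}

\section{Beyond the half-line}\label{S:beyond}

\subsection{A non-exact isometric representation}

\begin{proposition}\label{P:wild}
Let $P\subseteq\bR^d$ be a cone with $d\geq2$.
Then there is a pure isometric representation $V$ of $P$ on a separable Hilbert space such that $\T(V)$ contains a copy of the full group C*-algebra $\ca(\bZ*\bZ_2)$.
\end{proposition}

\begin{proof}
Let $u$ be a unitary and $q$ a projection on a separable Hilbert space $L$ such that $u$ and $1-2q$ define a faithful representation of $\ca(\bZ*\bZ_2)$.
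On the Hardy space $K:=H^2(L)$ let $S_1$ be multiplication by $z$.
Let $R$ be multiplication by the inner function
\[
u(1-q)+z\,uq,
\]
as in \cite{BCL78}, and put $S_2:=S_1R$.
Then $S_1$ and $S_2$ are commuting isometries.
Both are unilateral shifts, since $S_i^nK\subseteq z^nK$.
The projection $p:=1-S_1S_1^*$ onto the constant functions satisfies $pS_1=pS_2=0$.

For $t\geq0$ consider the inner functions
\[
\theta_t(z):=\exp\Big(-t\,\frac{1+z}{1-z}\Big),\quad\text{for which}\quad2\int_0^\infty e^{-t}\theta_t(z)\,dt=1-z.
\]
The $H^\infty$-functional calculus of the two shifts gives commuting, strongly continuous, pure semigroups of isometries $\theta_t(S_1)$ and $\theta_t(S_2)$.
They satisfy
\begin{equation}\label{Eq:cogen}
S_i=1-2\int_0^\infty e^{-t}\theta_t(S_i)\,dt\quad\text{and}\quad p\,\theta_t(S_i)=e^{-t}p.
\end{equation}

Choose a linear functional $\ell$ that is strictly positive on $P\setminus\{0\}$.
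The base $P\cap\{\ell=1\}$ is compact and convex, and it is not a point because $d\geq2$.
Let $\ell'$ be a linear functional that maps it onto an interval $[\al,\beta]$ with $\al<\beta$.
Then $\ell_1:=\ell'-\al\ell$ and $\ell_2:=\beta\ell-\ell'$ are non-negative on $P$, and there are $a_1,a_2\in P$ with $\ell_i(a_j)=\delta_{ij}$.
Define
\[
V_x:=\theta_{\ell_1(x)}(S_1)\,\theta_{\ell_2(x)}(S_2)\quad\text{for }x\in P.
\]
This is a pure isometric representation with $V_{ta_i}=\theta_t(S_i)$.

As $V$ is strictly continuous, \eqref{Eq:cogen} shows that $S_1$ and $S_2$ are multipliers of $\T(V)$.
Hence so are $p$ and $R=S_1^*S_2$.
For a probability density $g$ on $P$, equation \eqref{Eq:cogen} gives
\[
pV(g)=\Big(\int g(x)e^{-\ell_1(x)-\ell_2(x)}\,dx\Big)\,p.
\]
Therefore $p\in\T(V)$, and $\T(V)$ contains $pRp$ and $pS_1^*Rp$.
On $pK=L$ these operators are $u(1-q)$ and $uq$, and they generate $\ca(u,q)\simeq\ca(\bZ*\bZ_2)$.
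\end{proof}

\subsection{The generic CCR flow}

The isometric representations of $P$ on $\ell^2$ form a Polish space under $*$-strong convergence, uniformly on compact subsets of $P$.
Fix $a\in P^\circ$.
Then $V$ is pure if and only if $\inf_n\|V_{na}^*\delta_k\|=0$ for each basis vector $\delta_k$.
So the pure representations form a $G_\delta$ subset $\V$, which is again a Polish space.

\begin{theorem}\label{T:generic}
Let $P\subseteq\bR^d$ be a cone with $d\geq2$.
For all $V$ in a dense $G_\delta$ subset of $\V$, the algebra $\S(E^V)$ has a largest proper ideal $\J$, and every separable C*-algebra is a quotient of a C*-subalgebra of $\S(E^V)/\J$.
In particular, no non-zero quotient of $\S(E^V)$ is exact.
\end{theorem}

\begin{proof}
Let $V'$, acting on $K'$, be the direct sum of the representation in Proposition~\ref{P:wild} and the translation representation on $L^2(P)$.
It is pure and $\spec(V')=\bR^d$.
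Let $\V'$ consist of the $V\in\V$ for which $V(g)\mapsto V'(g)$ extends to a $*$-epimorphism $\T(V)\to\T(V')$.

Membership in $\V'$ means that $\|T(V)\|\geq\|T(V')\|$ for all $*$-polynomials $T$ in the integrated operators, and countably many $T$ suffice.
Each function $V\mapsto\|T(V)\|$ is lower semicontinuous, so $\V'$ is a $G_\delta$ set.
For density, let $V\in\V$ and choose unitaries $u_n\colon\ell^2\oplus K'\to\ell^2$ with $u_n(\delta_k\oplus0)=\delta_k$ for $k\leq n$.
Then the representations $u_n(V\oplus V')u_n^*$ belong to $\V'$ and converge to $V$.

Now let $V\in\V'$ and $\om\in\bR^d$.
Take $g(x):=e^{-i\om\cdot x}k(x)$ for a probability density $k$ on $P$.
By \eqref{Eq:norm} we have $\|V(g)\|\geq\|V'(g)\|=1$.
The Fourier transform of $k$ vanishes at infinity and has modulus one only at $0$, so \eqref{Eq:norm} forces $\om\in\spec(V)$.
By Proposition~\ref{P:smallest}(iii), $\J:=\ker\Phi$ is the largest proper ideal of $\S(E^V)$.

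By Proposition~\ref{P:smallest}(iv) and Proposition~\ref{P:wild}, the algebra $\ca(\bZ*\bZ_2)$ is a quotient of a C*-subalgebra of $\S(E^V)/\J$.
It contains $\ca(\bF_\infty)$, because $\bF_\infty$ is a subgroup of $\bZ*\bZ_2$.
The unitisation of any separable C*-algebra is a quotient of $\ca(\bF_\infty)$, and this proves the second assertion.
The last one follows from \ref{F:free}, since every non-zero quotient of $\S(E^V)$ maps onto $\S(E^V)/\J$.
\end{proof}

\begin{corollary}\label{C:dim}
The four conditions of Theorem~\ref{T:A} are equivalent.
\end{corollary}

\begin{proof}
Item (i) implies (ii) and (iii) by Theorem~\ref{T:halfline}.
Each of (ii) and (iii) implies (iv), on taking $A=\bC$.
Item (iv) implies (i) by Theorem~\ref{T:generic}.
\end{proof}

\end{document}
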